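# Symmetries of modules of differential operators via power sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gargoubi, Mathonet and Ovsienko classified the linear maps that commute with diffeomorphisms on the space of differential operators between densities on the circle or the line. We give a short proof for all orders and all weights, with every computation displayed. By duality, a local symmetry acts on polynomials in two variables. After subtracting a scalar, it kills the whole algebra generated by the power sums $ax^n+by^n$. This leaves two one-index recurrences. The proof assumes no continuity, and it finds two further exceptional modules when the weights are complex.

## 1. The theorem

Let $M$ be $\mathbb R$ or $S^1=\mathbb R/\mathbb Z$, and let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Diffeomorphisms preserve orientation. For $\nu\in\mathbb K$, the module $\mathcal F_\nu$ of $\nu$-densities is $C^\infty(M,\mathbb K)$ with $\phi^*f=(\phi')^\nu\, f\circ\phi$. Its Lie derivative is $L^\nu_Xf=Xf'+\nu X'f$.

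Let $\mathcal D^k_{\lambda,\mu}$ be the module of operators $A=\sum_{i=0}^k f_i\partial^i:\mathcal F_\lambda\to\mathcal F_\mu$. Its Lie derivative is $\mathcal L_XA=L_X^\mu A-AL_X^\lambda$. A *symmetry* is any linear endomorphism of $\mathcal D^k_{\lambda,\mu}$ that commutes with all diffeomorphisms. Put

$$a=\lambda,\qquad b=1-\mu,\qquad s=a+b,\qquad H=3ab+a+b,$$

and write $\mathcal I_k(a,b)$ for the algebra of symmetries, with $\mathcal I_{-1}=0$.

Besides $\mathbb K$, three algebras occur as factors:

- $\mathfrak a=\mathbb K[\varepsilon]/(\varepsilon^2)$;
- $\mathfrak t_2$, the triangular $2\times2$ matrices;
- $\mathfrak b$, with basis $\epsilon_1,\epsilon_2,u,v$, where $\epsilon_1,\epsilon_2$ are orthogonal idempotents, $u=\epsilon_2u\epsilon_1$, $v=\epsilon_1v\epsilon_2$ and $uv=vu=0$.

**Theorem.** *We have $\mathcal I_0(a,b)=\mathbb K$. Let $k\ge1$.*

**(A)** *Let $ab\ne0$ and $a\ne b$. Then $\mathcal I_k(a,b)\cong\mathfrak a$ in these three cases:*

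- *$s=0$ and $k=1,2$;*
- *$s=-1$ and $k=2,3$;*
- *$s=-1$, $k=4$ and $2a^2+2a+1=0$.*

*In the remaining cases the algebra is $\mathbb K^2$ if $k\le2$, or if $k=3$ and $H=0$. Otherwise it is $\mathbb K$.*

**(B)** *Let $a\ne0$. Then $\mathcal I_k(a,a)$ is $\mathfrak t_2$ if $a=-\frac12$ and $k=2,3$. It is $\mathbb K^3$ if $a=-\frac23$ and $k=3,4$. Otherwise it is $\mathbb K^2$.*

**(C)** *If $b\ne0$, then $\mathcal I_k(0,b)\cong\mathcal I_k(b,0)\cong\mathbb K\times\mathcal I_{k-1}(1,b)$.*

**(D)** *The algebra $\mathcal I_k(0,0)$ is $\mathfrak b\times\mathcal I_{k-2}(1,1)$ on the circle and $\mathfrak t_2\times\mathcal I_{k-2}(1,1)$ on the line.*

The special values in (C) are $b=1,-1,-2,-\frac14$, by (A) and (B). So the theorem unfolds into the following table. Use the first row that applies. On the line, replace $\mathfrak b$ by $\mathfrak t_2$.

| $(\lambda,\mu)$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k\ge5$ |
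|---|---|---|---|---|---|
| $(0,1)$ | $\mathfrak b$ | $\mathfrak b\times\mathbb K$ | $\mathfrak b\times\mathbb K^2$ | $\mathfrak b\times\mathbb K^2$ | $\mathfrak b\times\mathbb K^2$ |
| $(0,0),\ (1,1)$ | $\mathbb K^2$ | $\mathbb K^3$ | $\mathbb K^3$ | $\mathbb K^3$ | $\mathbb K^3$ |
| $(0,2),\ (-1,1)$ | $\mathbb K^2$ | $\mathfrak a\times\mathbb K$ | $\mathfrak a\times\mathbb K$ | $\mathbb K^2$ | $\mathbb K^2$ |
| $(0,3),\ (-2,1)$ | $\mathbb K^2$ | $\mathbb K^3$ | $\mathfrak a\times\mathbb K$ | $\mathfrak a\times\mathbb K$ | $\mathbb K^2$ |
| $(0,\frac54),\ (-\frac14,1)$ | $\mathbb K^2$ | $\mathbb K^3$ | $\mathbb K^3$ | $\mathbb K^3$ | $\mathbb K^2$ |
| $\lambda=0$ or $\mu=1$ | $\mathbb K^2$ | $\mathbb K^3$ | $\mathbb K^3$ | $\mathbb K^2$ | $\mathbb K^2$ |
| $(-\frac12,\frac32)$ | $\mathbb K^2$ | $\mathfrak t_2$ | $\mathfrak t_2$ | $\mathbb K^2$ | $\mathbb K^2$ |
| $(-\frac23,\frac53)$ | $\mathbb K^2$ | $\mathbb K^2$ | $\mathbb K^3$ | $\mathbb K^3$ | $\mathbb K^2$ |
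| $\lambda+\mu=1$ | $\mathbb K^2$ | $\mathbb K^2$ | $\mathbb K^2$ | $\mathbb K^2$ | $\mathbb K^2$ |
| $\mu-\lambda=1$ | $\mathfrak a$ | $\mathfrak a$ | $\mathbb K$ | $\mathbb K$ | $\mathbb K$ |
| $\mu-\lambda=2$ | $\mathbb K^2$ | $\mathfrak a$ | $\mathfrak a$ | $\mathbb K$ (†) | $\mathbb K$ |
| $(3\lambda+1)(3\mu-4)=-1$ | $\mathbb K^2$ | $\mathbb K^2$ | $\mathbb K^2$ | $\mathbb K$ | $\mathbb K$ |
| all others | $\mathbb K^2$ | $\mathbb K^2$ | $\mathbb K$ | $\mathbb K$ | $\mathbb K$ |

(†) The algebra is $\mathfrak a$ when $\lambda=(-1\pm\sqrt{-1})/2$.

### Previous work

For $\mathbb K=\mathbb R$, this is the whole classification of Gargoubi, Mathonet and Ovsienko [GMO, §3]. They construct symmetries from Grozman's bilinear operators [G] and a list of invariant projections, and multiply them case by case. For completeness they derive a two-index linear system depending on $\lambda,\mu$. They solve it for $k\le5$, where it has up to 21 unknowns, and omit that computation. I know of no other proof of the full theorem.

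Mathonet [M] treated manifolds of dimension at least two. Conley and Larsen [CL] study the related isomorphism problem by projective quantization, which needs separate formulas at resonant weights. Recent treatments of invariant multilinear operators on densities include [BM], which reproves Grozman's one-dimensional list, and [DMS, §3]. Those results concern maps into a single density module.

### What is new

The main contribution is the proof. Lemma 3 shows that in case (A) every symmetry is, up to adding a scalar, dual to a map factoring through the Poisson bracket. The same lemma reduces case (B) to one recurrence. These arguments replace both the omitted computation and the catalogue of generators. They use no classification of invariant operators and no $\mathfrak{sl}_2$-decomposition.

There are two additions to the result. First, the points (†) are absent from the classification in [GMO]. At these points the extra symmetry is

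$$\sum_{i=0}^4 f_i\partial^i\longmapsto w\partial-\lambda w',\qquad w=f_2'-3(\lambda+1)f_3''+2(3\lambda+2)f_4'''.$$

Second, the treatment of nonlocal maps in [GMO] starts from commutation with Lie derivatives. Section 5 works directly with the group and needs no continuity assumption.

Beyond elementary analysis, the only result we quote is **Peetre's theorem** [P]: a linear map between spaces of smooth sections of vector bundles that does not increase supports is, near each point, a differential operator of finite order.

## 2. Passing to polynomials

Call a symmetry *local* if it does not increase supports. On the circle, for $a=b=0$ and $k\ge1$, there is a nonlocal symmetry $L(A)=\left(\int A(1)\right)\partial$.

**Proposition 1.** *In that case every symmetry is a local symmetry plus a multiple of $L$. In all other cases every symmetry is local.*

The proof is in Section 5 and is independent of Sections 2–4.

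Let $W$ be the Lie algebra of polynomial vector fields, with basis $e_n=t^{n+1}\partial_t$ for $n\ge-1$. Let $F_\nu=\mathbb K[t]$ be the module of polynomial $\nu$-densities:

$$e_nt^j=\bigl(j+(n+1)\nu\bigr)t^{j+n}.$$

By Taylor's formula, a linear map of $\mathbb K[t]$ that commutes with $\partial_t$ and is homogeneous of degree $-r$ is a multiple of $\partial_t^r$, and is zero if $r<0$. In particular,

$$\operatorname{End}_WF_\nu=\mathbb K,\qquad \operatorname{Hom}_W(F_0,F_1)=\mathbb K\partial_t,\qquad \operatorname{Hom}_W(F_1,F_0)=0.\tag{1}$$

On $V=F_a\otimes F_b=\mathbb K[x,y]$ the action is

$$e_n=x^{n+1}\partial_x+y^{n+1}\partial_y+(n+1)p_n,\qquad p_n=ax^n+by^n.\tag{2}$$

Put $z=x-y$. Each $z^jV$ is a submodule, so we can define

$$Q_k=Q_k(a,b)=V/z^{k+1}V,\qquad E_k(a,b)=\operatorname{End}_WQ_k.$$

In the coordinates $(y,z)$, the operator $e_{-1}$ is $\partial/\partial y$. The operator $e_0$ acts in degree $m$ by $s+m$.

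**Proposition 2.** *The algebra of local symmetries is anti-isomorphic to $E_k(a,b)$.*

*Proof.* By Peetre's theorem and translation invariance, a local symmetry $T$ is a constant-coefficient differential operator in the $f_i$. Differentiating flows gives $[T,\mathcal L_X]=0$. This identity is local and involves only a finite jet of $X$. So it holds for all $X$ on $M$ if and only if the same formula $T$ satisfies it on $\mathbb R$ for all polynomial $X$.

Conversely, this identity implies that $T$ is a symmetry. Indeed, $\phi_t^*T(\phi_t^*)^{-1}A$ then has zero derivative along the isotopy $\phi_t=(1-t)\,\mathrm{id}+t\phi$, where on the circle we use a lift of $\phi$.

Commutation with $x\partial$ forces the form

$$T(f\partial^i)=\sum_{l\le i}T_{il}\,f^{(i-l)}\partial^l,\qquad T_{il}\in\mathbb K.\tag{3}$$

Pair compactly supported operators on $\mathbb R$ with $V$ by $\langle A,\varphi(x)\psi(y)\rangle=\int(A\varphi)\psi$. Integration by parts shows that the pairing is $W$-invariant. Explicitly,

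$$\Bigl\langle\sum_i f_i\partial^i,\ \sum_i u_i(y)\frac{z^i}{i!}\Bigr\rangle=\sum_{i\le k}\int f_iu_i.$$

It descends to $Q_k$, where it is nondegenerate on both sides by the Weierstrass approximation theorem. The transpose of (3) is

$$u(y)\frac{z^l}{l!}\longmapsto\sum_{i=l}^k(-1)^{i-l}T_{il}\,u^{(i-l)}(y)\frac{z^i}{i!}.$$

By the observation before (1), these are exactly the endomorphisms of $Q_k$ commuting with $e_{-1}$ and $e_0$. Finally, $T$ commutes with $W$ if and only if its transpose does. ∎

All the algebras in the theorem are isomorphic to their opposites. Apart from adjoining $L$, it therefore remains to compute $E_k(a,b)$. Since $Q_0\cong F_s$, we have $E_0=\mathbb K$. From now on $k\ge1$, and we also regard elements of $E_k$ as maps $V\to Q_k$.

## 3. Two lemmas

Put $h=s+1$. The Poisson bracket is the map

$$P:V\to F_h,\qquad Pu=(b\,\partial_xu-a\,\partial_yu)\big|_{x=y=t}.$$

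It is a $W$-map, because both $Pe_n$ and $e_nP$ send $x^iy^j$ to

$$(bi-aj)\bigl(i+j+n+(n+1)s\bigr)\,t^{i+j+n-1}.$$

It kills $1$, every $p_n$, and $z^2V$. In particular it descends to $Q_k$. It is onto when $ab\ne0$.

**Lemma 3.** *Let $ab\ne0$, and let $S\in E_k(a,b)$ satisfy $S(1)=0$. If $a=b$, then $S$ kills all symmetric polynomials. If $a\ne b$, then $S=RP$ for a unique $R\in\operatorname{Hom}_W(F_h,Q_k)$.*

*Proof.* By (2),

$$e_n(p_{m_1}\cdots p_{m_r})=(n+1)\,p_np_{m_1}\cdots p_{m_r}+\sum_i m_i\,p_{m_1}\cdots p_{m_i+n}\cdots p_{m_r}.$$

Induction on the number of factors shows that $\ker S$ contains the unital algebra $N$ generated by the $p_n$, $n\ge1$. If $a=b$, this is the algebra $\mathrm{Sym}$ of symmetric polynomials.

Let $a\ne b$. For $m,n\ge0$,

$$p_mp_{n+1}-p_{m+1}p_n=ab\,z\,(x^ny^m-x^my^n).$$

The expressions in parentheses span the antisymmetric polynomials, that is, $z\,\mathrm{Sym}$. Hence $N\supset z^2\,\mathrm{Sym}$. Since $2p_1=s(x+y)+(a-b)z$, we have

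$$V=\mathrm{Sym}+z\,\mathrm{Sym}=\mathrm{Sym}+p_1\,\mathrm{Sym}.$$

Therefore $N\supset z^2V$.

In degree $n\ge1$, the space $\ker P$ has dimension $n$, and $z^2V$ has dimension $n-1$. Also $p_n\notin z^2V$, since $\partial_xp_n$ is not identically zero on the diagonal. Thus $\ker P$ is spanned by $z^2V$, the $p_n$ and $1$. So $\ker P\subset N\subset\ker S$. ∎

Algebras of such weighted power sums, and their description by conditions along diagonals, are studied in [SV, BCES, ER]. Power sums also enter the study of tensor products of density modules in [FF, FKK].

The second lemma is a form of Frobenius reciprocity, a standard tool for invariant operators (compare [R] and [DMS, §3.1]). Setting $y=0$ gives a map

$$\rho:Q_k\to\mathbb K[x]/(x^{k+1}).$$

It commutes with $e_n$ for $n\ge1$, where $e_n$ acts on the target by $e_nx^i=(i+(n+1)a)x^{i+n}$.

**Lemma 4.** *Let $Z$ be $V$ or $F_h$, with $t^j\in F_h$ given degree $j+1$. Then $S\mapsto\tau=\rho S$ is a bijection from $\operatorname{Hom}_W(Z,Q_k)$ onto the degree-preserving linear maps $Z\to\mathbb K[x]/(x^{k+1})$ that commute with all $e_n$, $n\ge1$.*

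*Proof.* By Taylor's formula in $y$, every linear $\tau$ has exactly one lift commuting with $e_{-1}$, namely

$$Sv=\sum_{r\ge0}\frac{y^r}{r!}\;\tau(e_{-1}^rv)\big|_{x=z}.\tag{4}$$

This lift commutes with $e_0$ exactly when $\tau$ preserves degree. Suppose in addition that $\tau$ commutes with all $e_n$, $n\ge1$, and that $[S,e_{n-1}]=0$ for some $n\ge1$. Since $[e_{-1},e_n]=(n+1)e_{n-1}$, the map $[S,e_n]$ commutes with $e_{-1}$. It lifts $[\tau,e_n]=0$, so it vanishes. By induction $S$ is a $W$-map. The converse is immediate. ∎

## 4. Proof of the theorem

### The maps $RP$

Let $ab\ne0$. By Lemma 4, a $W$-map $R:F_h\to Q_k$ is given by $\rho R(t^j)=c_jx^{j+1}$ for $0\le j<k$, subject exactly to

$$\Delta_{j,n}:=\bigl(j+(n+1)h\bigr)c_{j+n}-\bigl(j+1+(n+1)a\bigr)c_j=0
\qquad(j\ge0,\ n\ge1,\ j+n<k).\tag{5}$$

By (4), $R(1)=c_0z$. Since $Pz=s$, (1) shows that $PR$ is the scalar $sc_0$. Hence

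$$(RP)^2=sc_0\,RP.\tag{6}$$

**(i) Suppose $h\ne0$.** The equations with $j=0$ say that $(c_j)$ is proportional to

$$c_0=h,\qquad c_n=a+\frac1{n+1}\quad(n\ge1).$$

For these values,

$$\begin{aligned}
\Delta_{1,1}&=(3+2s)(a+\tfrac13)-(2+2a)(a+\tfrac12)=\tfrac23H,\\
\Delta_{1,2}&=(4+3s)(a+\tfrac14)-(2+3a)(a+\tfrac12)=H+\tfrac14(a-b),\\
\Delta_{2,1}&=(4+2s)(a+\tfrac14)-(3+2a)(a+\tfrac13)=\tfrac23\Delta_{1,2}.
\end{aligned}$$

The first equation is present for $k\ge3$, and the other two for $k\ge4$. For $k\le4$ there are no others.

So a nonzero solution always exists for $k\le2$. For $k=3$ it exists exactly when $H=0$. For $k=4$ it exists exactly when $H=0$ and $a=b$, that is, $a=b=-\frac23$. If $a\ne b$, there is none for any $k\ge4$.

**(ii) Suppose $h=0$, $c_0=0$ and $k\ge2$.** The equations with $j=0$ hold trivially. Those with $j=1$ say that $(c_j)$ is proportional to

$$c_1=1,\qquad c_n=2+na\quad(n\ge2).$$

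For these values,

$$\begin{aligned}
\Delta_{2,1}&=2(2+3a)-(3+2a)(2+2a)=-2(2a^2+2a+1),\\
\Delta_{2,2}&=2(2+4a)-(3+3a)(2+2a)=-2(3a^2+2a+1).
\end{aligned}$$

The first equation is present for $k\ge4$, and the second for $k\ge5$. They have no common root, and for $k\le4$ there are no other equations. So a nonzero solution exists exactly when $k=2,3$, or $k=4$ and $2a^2+2a+1=0$.

### Proof of (A)

Every endomorphism sends $1$ to a scalar. By Lemma 3, $E_k=\mathbb K\,\mathrm{Id}\oplus\{RP\}$.

If $h\ne0$, case (i) applies. If $h=0$ and $k\ge2$, then $\Delta_{0,1}=-(1+2a)c_0=(b-a)c_0$ forces $c_0=0$, so case (ii) applies. If $h=0$ and $k=1$, the only unknown $c_0$ is free.

Thus the maps $RP$ form a space of dimension at most one. When it is nonzero, (6) gives $E_k\cong\mathfrak a$ if $sc_0=0$, and $E_k\cong\mathbb K^2$ otherwise. Since $s=0$ implies $H=3ab\ne0$, the existence conditions in (i) and (ii) give exactly (A). ∎

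### Proof of (B)

Let $a=b\ne0$. The projections $\pi^+$ and $\pi^-$ onto symmetric and antisymmetric polynomials belong to $E_k$. Every element of $E_k$ preserves each line $\mathbb Kz^i$, $i\le k$, since this is the kernel of $e_{-1}$ in degree $i$. Hence

$$E_k=\mathbb K\pi^+\oplus\mathbb K\pi^-\oplus I,\qquad I=\{S\in E_k:\ S(1)=S(z)=0\}.$$

For $S\in I$, write $\rho S(x^iy^j)=u_{ij}x^{i+j}$ for $i+j\le k$, and put $g_i=u_{i0}$. By Lemma 3, $u_{ij}=-u_{ji}$ and $g_0=g_1=0$. For $j\ge1$, apply $\rho S$ to

$$e_jx^i=\bigl(i+(j+1)a\bigr)x^{i+j}+(j+1)a\,x^iy^j.$$

This gives $a\,u_{ij}=\bigl(a+\frac i{j+1}\bigr)(g_i-g_{i+j})$. So the $g_i$ determine $S$, by Lemma 4. For $i,j\ge1$ and $i+j\le k$, antisymmetry becomes

$$\Bigl(a+\frac i{j+1}\Bigr)g_i+\Bigl(a+\frac j{i+1}\Bigr)g_j=\Bigl(2a+\frac i{j+1}+\frac j{i+1}\Bigr)g_{i+j}.\tag{7}$$

Suppose $S\ne0$, and normalize its first nonzero coefficient to $g_m=1$, where $2\le m\le k$. For $i+j=m$ the left side of (7) vanishes, so

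$$2-2a=\frac{(m+1)(m+2)}{(i+1)(j+1)}.$$

If $m\ge4$, the choices $j=1$ and $j=2$ give $2m=3(m-1)$, which is false. Hence $(m,a)$ is $(2,-\frac12)$ or $(3,-\frac23)$. Since $a$ determines $m$, we have $\dim I\le1$. Equation (7) also bounds $k$:

- For $a=-\frac12$, the pairs $(i,j)=(2,1),(3,1),(2,2)$ give in turn $g_3=\frac32$, $g_4=2$ and $g_4=1$. So $k\le3$.
- For $a=-\frac23$, the pairs $(3,1),(4,1),(3,2)$ give in turn $g_4=2$, $g_5=\frac{40}{13}$ and $g_5=2$. So $k\le4$.

Outside the exceptions listed in (B), we conclude that $I=0$ and $E_k\cong\mathbb K^2$.

Let $a=-\frac12$ and $k=2,3$. Solution (ii) gives $S=RP\in I$, and $S(x^2-y^2)=-2z^2\ne0$ by (4). The element $\pi^+S\in I$ takes the same value there, so $\pi^+S=S$. Also $S\pi^-=S$ by Lemma 3. Thus $\pi^+,\pi^-,S$ multiply as the matrix units of $\mathfrak t_2$.

Let $a=-\frac23$ and $k=3,4$. Solution (i) gives an element $\Pi=(sh)^{-1}RP$. Taking eigenvalues on $1,z,z^3$ defines a homomorphism $E_k\to\mathbb K^3$. It sends $\pi^+,\Pi,\pi^-$ to $(1,0,0),(0,1,0),(0,1,1)$. It is therefore onto, and it is an isomorphism because $\dim E_k\le3$. ∎

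### Proof of (C) and (D)

We use the familiar de Rham splittings (compare [GMO, §4] and [CL, §2]). Exchanging $x$ and $y$ gives $Q_k(a,b)\cong Q_k(b,a)$.

If $a=0$, then $V=\mathbb K[y]\oplus zV$ is a direct sum of submodules. The $W$-map $\partial_x:F_0\otimes F_b\to F_1\otimes F_b$ sends $z^{j+1}V$ bijectively onto $z^jV$. With $Q_{-1}=0$, it follows that

$$Q_k(0,b)\cong F_b\oplus Q_{k-1}(1,b),\qquad Q_k(0,0)\cong(F_0\oplus F_1)\oplus Q_{k-2}(1,1).\tag{8}$$

Every nonzero submodule of $F_\nu$ contains $1$, which has $e_0$-eigenvalue $\nu$. If $\nu\ne0$, this vector generates $F_\nu$. The module $F_0$ is generated by $t$, which has eigenvalue $1$.

Now $b$ is not an eigenvalue of $e_0$ on $Q_{k-1}(1,b)$, and neither $0$ nor $1$ is an eigenvalue on $Q_{k-2}(1,1)$. So there are no nonzero $W$-maps, in either direction, between the two summands of the first splitting when $b\ne0$, or between those of the second. By (1),

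$$E_k(0,b)\cong\mathbb K\times E_{k-1}(1,b)\quad(b\ne0),\qquad E_k(0,0)\cong\mathfrak t_2\times E_{k-2}(1,1).$$

This proves (C), and (D) on the line.

On the circle, Proposition 1 gives $\dim\mathcal I_k(0,0)=4+\dim\mathcal I_{k-2}(1,1)$. Let $d=\partial:\mathcal F_0\to\mathcal F_1$. Removing leading terms one at a time gives a direct sum of submodules

$$\mathcal D^k_{0,1}=\mathcal F_1\ \oplus\ \mathcal F_0\,d\ \oplus\ d\circ\mathcal D^{k-2}_{1,0}\circ d.$$

The maps $d:\mathcal F_0\to\mathcal F_1$ and $\int:\mathcal F_1\to\mathbb K\subset\mathcal F_0$ compose to zero in both orders. Together with the projections onto the first two summands, they span a copy of $\mathfrak b$. The third summand contributes $\mathcal I_{k-2}(1,1)$. The product of these two algebras has the full dimension, which proves (D). ∎

## 5. Proof of Proposition 1

Let $T$ be a symmetry, and let $A$ vanish on an open interval $U$. Then $T(A)|_U$ is fixed by all diffeomorphisms compactly supported in $U$. It is therefore killed by all Lie derivatives on $U$.

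The fields $\partial$ and $x\partial$ force $T(A)|_U$, if nonzero, to be a constant multiple of $\partial^m$ with $m=\mu-\lambda\in\{0,\dots,k\}$. Then $L^\mu_X\partial^m=\partial^mL_X^\lambda$ for all $X$. If $m\ge1$, applying this to $1$ gives $\lambda X^{(m+1)}=0$, so $\lambda=0$. If $m\ge2$, applying it to $x$ then gives $X^{(m)}=0$ for all $X$, which is absurd.

So $T$ is local unless $m=0$, or $m=1\le k$ and $(\lambda,\mu)=(0,1)$. In these two cases,

$$T(A)=\gamma_p(A)\,\partial^m\quad\text{near each }p\notin\operatorname{supp}A.$$

The scalar $\gamma_p(A)$ is linear in $A$, locally constant in $p$, and satisfies $\gamma_p(\phi^*A)=\gamma_{\phi(p)}(A)$. Locality means that all $\gamma_p$ vanish.

**The line.** If $A$ is supported to the right of $p$, so is the locally finite sum $B=\sum_{n\ge0}A(\cdot-n)$. Since $A=B-B(\cdot-1)$, we get $\gamma_p(A)=\gamma_p(B)-\gamma_{p-1}(B)=0$. The same argument works on the left. Every operator vanishing near $p$ is a sum of operators of these two kinds.

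**The circle.** View $U=S^1\setminus\{p\}$ as an interval.

*Claim.* A linear functional on compactly supported $\nu$-densities on $U$, invariant under compactly supported diffeomorphisms, is zero if $\nu=0,-1,-2,\dots$. It is a multiple of the integral if $\nu=1$.

Such a functional kills every difference $\phi^*g-g$. Let $f\in C_c^\infty(U)$; we may assume that $f$ is real. Choose an open interval $J\supset\operatorname{supp}f$ with compact closure in $U$.

- For $\nu=0$, take $\phi=x+\varepsilon f$ with $\varepsilon>0$ small, and a compactly supported $g$ equal to $x$ on $J$. Then $\phi^*g-g=\varepsilon f$.
- For $\nu=1$, differentiate this identity. The forms $df$ are exactly the compactly supported forms of integral zero.
- For $\nu=-j<0$, choose a vector field $X$ that is positive on $J$, zero elsewhere, and so large that $X^j+f>0$ on $J$. Put $Y=(X^j+f)^{1/j}$. Both fields are complete and nonvanishing on $J$. For a fixed $q\in J$, the rule $\phi(\exp(tY)q)=\exp(tX)q$ therefore defines a diffeomorphism of $J$ with $\phi^*X=Y$. Near each end of $J$ we have $X=Y$, so $\phi$ agrees there with a fixed-time flow map of $X$. Hence $\phi$ extends smoothly by the identity, and $f=\phi^*(X^j)-X^j$.

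This proves the claim.

If $m=1$, the claim gives $\gamma_p=\kappa\int$ on operators of order zero. By rotation invariance, $\kappa$ does not depend on $p$. Replace $T$ by $T-\kappa L$.

In both cases, $\gamma_p$ now vanishes on operators of order less than $m$. Suppose it vanishes in order less than $i$, where $i\ge m$. On operators of order at most $i$, it is then an invariant functional of the principal symbol, a density of weight $m-i\le0$. By the claim it vanishes there too. Induction gives $\gamma_p=0$. ∎
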